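\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\dtensor}[1]{\otimes^{\mathbf L}_{#1}}
\newcommand{\lcat}[1]{\mathcal D(#1)}
\newcommand{\hh}[1]{\operatorname{H}(#1)}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\builds}[1]{\underset{#1}{\Longrightarrow}}
\newcommand{\proxy}[1]{\underset{#1}{\rightsquigarrow}}
\newcommand{\wh}{\widehat}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bsf}{\boldsymbol f}
\newcommand{\bsx}{\boldsymbol x}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Roman{itheorem}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

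\begin{document}

\title[Virtual smallness over complete intersections]
{An elementary proof of virtual smallness over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Dwyer, Greenlees, and Iyengar on virtual smallness and proxy smallness of complexes over complete intersection local rings. The ring is joined to its residue field by three surjections, each with kernel generated by a regular sequence. The properties in question are moved along these maps by means of the snake lemma and a mapping telescope. No use is made of DG algebras, of finiteness theorems for cohomology, or of the classification of subcategories of the derived category.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the perfect complexes that can be constructed from a given complex over a complete intersection. We begin with the terminology.

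In the derived category of a commutative ring, perfect complexes are also called \emph{small}. A non-zero complex $M$ is \emph{virtually small} if some non-zero small complex $W$ can be obtained from it by finitely many shifts, cones, and direct summands. It is \emph{proxy small} if $W$ can be chosen so that $M$ is recovered from $W$ when infinite direct sums are allowed as well. The zero complex has both properties, by convention.

Over a regular local ring, complexes with finite homology are small. The counterpart for complete intersections is the following theorem of Dwyer, Greenlees, and Iyengar \cite[(9.4)]{DGI}.

\begin{itheorem}
\label{main}
Let $(R,\fm,k)$ be a complete intersection local ring and $M$ a complex of $R$-modules.
\begin{enumerate}[\quad\rm(a)]
\item If $k\dtensor RM\not\simeq0$, then $M$ is virtually small.
\item If $\hh M$ is $\fm$-torsion, for instance artinian, then $M$ is proxy small.
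\item If $R$ is a quotient of a regular local ring and $\hh M$ is finite, then $M$ is proxy small.
\end{enumerate}
\end{itheorem}

The hypothesis in (a) says that $\fm$ is in the small support of $M$; see Remark \eqref{support}. By Nakayama's lemma it holds when $\hh M$ is finite and non-zero, so (a) and (b) contain \cite[Theorem III]{DGI}. Part (b) is somewhat more than is stated in \cite{DGI}, where $\hh M$ is artinian and $R$ is a quotient of a regular local ring.

The original proof has three main inputs:
\begin{itemize}
\item an ascent theorem, proved with DG bimodules \cite[(8.3), (9.1)]{DGI};
\item a descent theorem for the map from $R$ to its completion \cite[(7.5)]{DGI};
\item the theorems of Hopkins and Neeman on thick and localizing subcategories \cite{Ne}.
\end{itemize}
Later work has concentrated on complexes with finite homology. Bergh \cite{Be} obtains a small complex by lowering complexity, using the noetherian property of Ext over rings of cohomology operators and the rationality of Poincar\'e series; Dey, Ferraro, and Gheibi \cite{DFG} refine this method. Pollitz \cite{Po} characterizes complete intersections by proxy smallness, using cohomological supports. Letz \cite{Le} descends from the completion by a converse coghost lemma. Briggs, Iyengar, Letz, and Pollitz \cite{BILP} prove a converse to the ascent theorem, and take the local case of the direct implication from \cite{DGI}. For a finite \emph{module} over a quotient of a regular ring $Q$ there is a quick argument, used by Gheibi, Jorgensen, and Takahashi \cite{GJT}: the homology modules of $R\dtensor QM$ are sums of copies of $M$. It does not extend as it stands to complexes, since a complex need not finitely build its homology modules.

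The proof given here needs none of these tools. Its starting point is that, modulo a system of parameters, $R$ and its completion are the same ring $A$. This gives a diagram
\[
R\longrightarrow A\longleftarrow Q\longrightarrow k
\]
of surjections whose kernels are generated by regular sequences. For such a surjection, base change followed by restriction, and restriction followed by base change, are both computed by iterated cones of self-maps. We carry $M$ along the diagram to $k$, where it splits into shifts of $k$, and then carry one copy of $k$ back. The result is a small complex, the same one for every $M$. The self-maps that occur in (b) and (c) are locally nilpotent on homology, so a mapping telescope recovers $M$.

The individual ingredients are classical. The triangle in Lemma \eqref{triangle} is that of the operator of Gulliksen \cite{Gu} and Eisenbud \cite{Ei}. It is implicit in the proof of \cite[(9.1)]{DGI}, and our derivation adapts to unbounded complexes a construction for modules described in \cite[\S5]{BG}. Taking a base change from $Q$ as the small complex, and splitting over $k$, are ideas from \cite[(8.3), (4.11)]{DGI}. For telescopes see \cite{BN}. Takahashi \cite[\S6]{Ta} moves a related generation property of singularity categories across quotients by regular elements. The contribution of this note is the route through $A$, and the observation that one elementary statement, Proposition \eqref{regular}, then does the work of all three inputs above.

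Theorem \ref{main} is proved in Sections \ref{section:proxies}--\ref{section:ci}. Section \ref{section:finite} is a supplement. It shows that the same lemmas remove the hypothesis on $R$ in (c), which recovers a result in \cite{Po} and \cite{Le}.

\section{Proxies}
\label{section:proxies}

Rings are commutative, and local rings are noetherian. Complexes are graded homologically and may be unbounded. We write $\hh X$ for the direct sum of the homology modules of $X$, and `finite' means finitely generated. A module is \emph{$I$-torsion} if each of its elements is killed by a power of the ideal $I$.

The derived category of a ring $R$ is denoted $\lcat R$. Every complex $X$ has a \emph{projective resolution}: a surjective quasi-isomorphism $F\to X$ with $F$ DG projective in the sense of \cite{AF}. Such an $F$ consists of projective modules and computes derived tensor products, and morphisms out of $F$ in $\lcat R$ are represented by chain maps.

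\begin{chunk}\textbf{Building.}
A complex $Y$ is \emph{finitely built} from $X$ if it lies in the thick subcategory of $\lcat R$ generated by $X$. It is \emph{built} from $X$ if it lies in the localizing subcategory generated by $X$. We call $Y$ a \emph{proxy} for $X$ if $Y$ is finitely built from $X$ and $X$ is built from $Y$. The notation is
\[
X\builds RY\quad\text{if $Y$ is finitely built from $X$},\qquad
X\proxy RY\quad\text{if $Y$ is a proxy for $X$}.
\]
The small complexes are those finitely built from $R$. Thus a non-zero complex is virtually small if it finitely builds a non-zero small complex, and proxy small if it has a small proxy.
\end{chunk}

\begin{chunk}
\label{formal}
The following facts are immediate from the definitions.
\begin{enumerate}[\quad\rm(a)]
\item Both relations are transitive. A proxy for a non-zero complex is non-zero.
\item If $Q\to R$ is a ring homomorphism, then restriction and $R\dtensor Q-$ preserve both relations, since they are exact and commute with direct sums. In particular $R\dtensor Q-$ preserves smallness, and so does restriction when $R$ is small over $Q$.
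\item Over a field $k$, every non-zero complex is a direct sum of shifts of $k$, and so has $k$ as a proxy.
\end{enumerate}
\end{chunk}

Apart from the last item, all our proxies come from the next lemma.

\begin{lemma}
\label{telescope}
Let $\alpha\colon X\to\Sigma^dX$ be a morphism in $\lcat R$. If each element of $\hh X$ is killed by a power of $\hh\alpha$, then $\cone(\alpha)$ is a proxy for $X$.
\end{lemma}

\begin{proof}
The cone is finitely built from $X$; we must build $X$ from it. After replacing $X$ by a projective resolution, $\alpha$ is a chain map. Set $X^i=\Sigma^{id}X$, and write $\alpha$ also for the shifted maps $X^i\to X^{i+1}$. The telescope
\[
T=\cone\Bigl(\bigoplus_{i\ge0}X^i\xrightarrow{\ 1-\alpha\ }\bigoplus_{i\ge0}X^i\Bigr)
\]
is acyclic, because $1+\alpha+\alpha^2+\cdots$ inverts $1-\alpha$ on homology. It is the union of the subcomplexes
\[
T^n=\cone\Bigl(\bigoplus_{0\le i<n}X^i\xrightarrow{\ 1-\alpha\ }\bigoplus_{0\le i\le n}X^i\Bigr),
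\]
which satisfy $T^0=X$ and $T^{n+1}/T^n\cong\Sigma^{nd}\cone(\alpha)$. Each $U^n=T^n/T^0$ is therefore built from $\cone(\alpha)$. So is their union $T/T^0$, by the usual exact sequence
\[
0\to\bigoplus_n U^n\to\bigoplus_n U^n\to T/T^0\to0.
\]
As $T$ is acyclic, $T/T^0\simeq\Sigma X$.
\end{proof}

\section{Descent and ascent}
\label{section:regular}

In this section $Q$ is an arbitrary commutative ring.

\begin{lemma}
\label{triangle}
Let $f\in Q$ be a non-zero-divisor, $R=Q/(f)$, and $X$ a complex of $R$-modules. In $\lcat R$ there is an exact triangle
\[
\Sigma X\longrightarrow R\dtensor QX\longrightarrow X\xrightarrow{\ \chi\ }\Sigma^2X
\qquad\text{with}\quad\hh\chi=0.
\]
\end{lemma}

\begin{proof}
Let $F\to X$ be a projective resolution over $Q$, and let $Z$ be its kernel. Then $Z$ is acyclic and $F/fF$ represents $R\dtensor QX$. Multiplication by $f$ is injective on $F$ and on $Z$, and is zero on $X$. The snake lemma gives an exact sequence of complexes of $R$-modules
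\[
0\longrightarrow X\longrightarrow Z/fZ\longrightarrow F/fF\xrightarrow{\ \epsilon\ }X\longrightarrow0.
\]
The complex $Z/fZ$ is acyclic, since $fZ\cong Z$. Hence $\Ker(\epsilon)\simeq\Sigma X$ in $\lcat R$, and this gives the triangle. The quasi-isomorphism $F\to X$ factors through $\epsilon$, so $\hh\epsilon$ is surjective and $\hh\chi=0$.
\end{proof}

\begin{proposition}
\label{regular}
Let $I\subset Q$ be an ideal generated by a regular sequence, and set $R=Q/I$.
\begin{enumerate}[\quad\rm(a)]
\item For $X$ in $\lcat Q$ one has $X\builds QR\dtensor QX$; in particular, $R$ is small over $Q$. If $\hh X$ is $I$-torsion, then $X\proxy QR\dtensor QX$.
\item For $X$ in $\lcat R$ one has $X\proxy RR\dtensor QX$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_c$ be the regular sequence.

(a) The Koszul complex on this sequence resolves $R$. Thus $R\dtensor QX\simeq X_{(c)}$, where $X_{(0)}=X$ and $X_{(i)}$ is the cone of multiplication by $f_i$ on $X_{(i-1)}$. This proves the first assertion. If $\hh X$ is $I$-torsion, the long exact sequences show that each $\hh{X_{(i)}}$ is as well. Then $X_{(i)}$ is a proxy for $X_{(i-1)}$, by Lemma \eqref{telescope}.

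(b) The case $c=0$ is trivial. The case $c=1$ follows from Lemmas \eqref{triangle} and \eqref{telescope}, because $\cone(\chi)\simeq\Sigma(R\dtensor QX)$. For $c\ge2$, set $Q'=Q/(f_1,\dots,f_{c-1})$. Then
\[
X\ \proxy R\ R\dtensor{Q'}X\ \proxy R\ R\dtensor{Q'}(Q'\dtensor QX)\ \simeq\ R\dtensor QX.
\]
The first arrow is the case $c=1$. The second is the induction hypothesis for $Q\to Q'$, followed by base change to $R$.
\end{proof}

\section{Complete intersection local rings}
\label{section:ci}

\begin{chunk}
\label{recall}
A local ring $(R,\fm,k)$ is a \emph{complete intersection} if its completion $\wh R$ has the form $Q/(\bsf)$, with $(Q,\fn,k)$ a regular local ring and $\bsf$ a $Q$-regular sequence. We use the following textbook facts; see \cite[\S\S2.1--2.3]{BH}.
\begin{enumerate}[\quad\rm(a)]
\item The maximal ideal of a regular local ring is generated by a regular sequence, and complexes with finite homology over such a ring are small.
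\item A complete intersection is Cohen--Macaulay.
\item If a complete intersection is a quotient of a regular local ring, then the defining ideal is generated by a regular sequence.
\end{enumerate}
\end{chunk}

\begin{chunk}\textbf{Artinian reduction.}
\label{reduction}
Let $R$ be a complete intersection, with $\wh R=Q/(\bsf)$ as above. Choose a system of parameters $\bsx$ of $R$ and set $A=R/(\bsx)$. The sequence $\bsx$ is regular on $R$, by (\ref{recall}.b), and hence on $\wh R$, by flatness. The ring $A$ is artinian, so it equals its completion $\wh R/\bsx\wh R$. Thus $A=Q/(\bsf,\bsx')$, where $\bsx'$ lifts $\bsx$ to $Q$, and the sequence $\bsf,\bsx'$ is $Q$-regular. Proposition \eqref{regular} therefore applies to each of the maps
\[
R\longrightarrow A\longleftarrow Q\longrightarrow k.
\]
Set $P=A\dtensor Qk$. This complex is non-zero, since $\operatorname H_0(P)=k$. It is small over $A$ because $k$ is small over $Q$, and then small over $R$ because $A$ is.
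\end{chunk}

\begin{proposition}
\label{artinian}
The complex $P$ is a proxy for every non-zero $N$ in $\lcat A$.
\end{proposition}

\begin{proof}
As $A$ is artinian, the $Q$-module $\hh N$ is $\fn$-torsion. Hence
\[
N\ \proxy Q\ k\dtensor QN\ \proxy Q\ k.
\]
Here the first arrow is (\ref{regular}.a) for $Q\to k$. It shows that $k\dtensor QN$ is non-zero, so the second is (\ref{formal}.c), restricted to $Q$. Now (\ref{regular}.b) for $Q\to A$, followed by the base change to $A$ of the relation just proved, gives
\[
N\ \proxy A\ A\dtensor QN\ \proxy A\ A\dtensor Qk=P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{main}}]
We may assume $M\not\simeq0$. In (a) and (b) we use the notation of \eqref{reduction} and set $N=A\dtensor RM$.

(a) The complex $N$ is non-zero, since $k\dtensor AN\simeq k\dtensor RM$. By (\ref{regular}.a) for $R\to A$, and by Proposition \eqref{artinian} restricted to $R$, one has
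\[
M\ \builds R\ N\ \proxy R\ P.
\]
Thus $M$ finitely builds the non-zero small complex $P$.

(b) In this case (\ref{regular}.a) says that $N$ is a proxy for $M$. In particular $N$ is non-zero, so $P$ is a proxy for $N$, and hence a small proxy for $M$.

(c) Write $R=Q/I$ with $Q$ a regular local ring. By (\ref{recall}.c) and (\ref{regular}.b), the complex $R\dtensor QM$ is a proxy for $M$. It is small over $R$, because $M$ is small over $Q$ by (\ref{recall}.a).
\end{proof}

\begin{remark}
\label{support}
For $M\not\simeq0$ the hypothesis in (a) is also necessary. Indeed, if $k\dtensor R-$ kills $M$, then it kills everything built from $M$, whereas it kills no non-zero small complex.

In the arXiv version of \cite[(9.4)]{DGI} the hypothesis is printed as $\fm\in\operatorname{Supp}M$, but the proof there uses the small support, that is, the condition in (a). The small support must be intended: the fraction field of a discrete valuation ring has $\fm$ in its large support and is not virtually small.
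\end{remark}

\section{Complexes with finite homology}
\label{section:finite}

Heitmann and Jorgensen \cite{HJ} have constructed complete intersections that are not quotients of regular local rings. The result below covers these too. It is due to Pollitz \cite[(5.2)]{Po}; see also \cite[\S5]{Le}. As in Bergh's work \cite{Be}, we take cones of self-maps defined over $R$ itself. Here they are obtained by approximating the map in Lemma \eqref{triangle}, so no finiteness theorem for Ext is needed.

\begin{theorem}
Over a complete intersection local ring $(R,\fm,k)$, every complex $M$ with finite homology is proxy small.
\end{theorem}

\begin{proof}
Recall that a complex with finite homology over a local ring is small if and only if its derived tensor product with the residue field has bounded homology; this is read off from a minimal free resolution.

Write $\wh R=Q/(f_1,\dots,f_c)$ as in \eqref{recall}, and set $Q_j=Q/(f_1,\dots,f_j)$ and $\wh X=\wh R\otimes_RX$. We prove the following statement for $1\le j\le c$:
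\begin{quote}
\emph{If $X$ in $\lcat R$ has finite homology and $\wh X$ is small over $Q_{j-1}$, then $X$ has a proxy $Y$ with finite homology such that $\wh Y$ is small over $Q_j$.}
\end{quote}
This suffices. Indeed, $\wh M$ is small over $Q_0=Q$, so $c$ applications give a proxy $W$ for $M$ with $\wh W$ small over $\wh R$. Then $W$ is small, since $k\dtensor RW\simeq k\dtensor{\wh R}\wh W$.

Set $S=Q/(f_i\mid i\ne j)$. Regular sequences in a local ring can be permuted, so $f_j$ is a non-zero-divisor in $S$, as it is in $Q_{j-1}$. If $F$ is a projective resolution of $\wh X$ over $S$, then $f_j$ acts injectively on $F$, and so
\[
\wh R\dtensor S\wh X\ \simeq\ F/f_jF\ \simeq\ Q_j\dtensor{Q_{j-1}}\wh X
\qquad\text{in }\lcat{Q_j}.
\]
The last complex is small over $Q_j$. Thus Lemma \eqref{triangle}, applied to $S\to\wh R$, provides a morphism $\chi\colon\wh X\to\Sigma^2\wh X$ in $\lcat{\wh R}$ whose cone is small over $Q_j$.

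Since $\hh X$ is finite and $\wh R$ is flat, one has
\[
\Hom_{\lcat{\wh R}}(\wh X,\Sigma^2\wh X)\cong\wh R\otimes_R\Hom_{\lcat R}(X,\Sigma^2X).
\]
As $\wh R=R+\fm\wh R$, there is a morphism $\eta\colon X\to\Sigma^2X$ in $\lcat R$ such that $\chi-\wh\eta$ is a sum of morphisms multiplied by elements of $\fm\wh R$. These elements lift to the maximal ideal of $Q_j$, so the functor $k\dtensor{Q_j}-$ takes the same value on $\chi$ and on $\wh\eta$. The complex $Y=\cone(\eta)$ has finite homology and satisfies
\[
k\dtensor{Q_j}\wh Y\ \simeq\ k\dtensor{Q_j}\cone(\chi).
\]
Hence $\wh Y$ is small over $Q_j$. Finally, $\hh\eta$ lowers degrees by two and $\hh X$ is bounded, so $\hh\eta$ is nilpotent. By Lemma \eqref{telescope}, $Y$ is a proxy for $X$.
\end{proof}

\end{document}
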